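\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}

\title{No Tits alternative for finitely presented groups\\ of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo showed that the automorphism group of a full shift has a finitely generated subgroup which is not virtually solvable and contains no nonabelian free group. We show that such a subgroup can be finitely presented, and even of type $F_n$ for any given $n$. Our example of type $F_n$ is an extension of a locally finite group of finite exponent by $\Z^n$, so it satisfies a law. The rank $n$ is the least possible, and no elementary amenable example has type $F_\infty$. Finitely presented examples also act on every one-sided full shift with at least six letters. Corresponding results follow for uncountable sofic shifts, for a class of multidimensional shifts of finite type, for full shifts on non-periodic groups, and for mapping class groups of shifts of finite type.
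\end{abstract}

\section{Introduction}

By a theorem of Tits \cite{Ti72}, a finitely generated linear group is virtually solvable unless it contains a nonabelian free group. Salo \cite{Sa19} proved that this dichotomy, the \emph{Tits alternative}, fails for finitely generated groups of reversible cellular automata. His counterexamples are residually finite relatives of $A_5 \wr \Z$. They are (locally finite)-by-$\Z$, so all of their finitely presented subgroups are virtually cyclic (see Proposition~\ref{prop:Bound}). This leaves open the possibility that the failure comes from allowing infinitely many relations.

Recall that a group is of \emph{type $F_n$} if it has a classifying space with finite $n$-skeleton, and of \emph{type $F_\infty$} if this holds for all $n$. Type $F_1$ means finitely generated and type $F_2$ means finitely presented.

\begin{question}
\label{q:Main}
Does the Tits alternative hold for finitely presented groups of reversible cellular automata? If not, is there an $n$ such that it holds for those of type $F_n$?
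\end{question}

We show that both answers are negative.

For a finite alphabet $\Sigma$, the \emph{two-sided} and \emph{one-sided full shifts} are the spaces $\Sigma^\Z$ and $\Sigma^\N$ with the map $\sigma(x)_i = x_{i+1}$. The homeomorphisms commuting with $\sigma$ are the \emph{reversible cellular automata}, and they form the groups $\Aut(\Sigma^\Z)$ and $\Aut(\Sigma^\N)$. Sofic shifts and shifts of finite type (SFTs) occur only in the corollaries, where we follow the terminology of \cite{Sa19}.

Much has been learned about subgroups of $\Aut(\Sigma^\Z)$ since \cite{Sa19}. One finitely generated subgroup contains copies of all the others \cite{Sa22}, there are many wreath products \cite{Sa23} and there are distorted elements \cite{CaSa22}, and new obstructions to embedding have been found \cite{Sa25}. We know of no earlier answer to Question~\ref{q:Main}.

One difficulty is that $\Aut(\Sigma^\Z)$ is residually finite \cite{BoLiRu88}. The classical finitely presented counterexamples to the Tits alternative, such as Thompson's group $F$, the Houghton groups (see \cite{Br87} for both) and the groups of Olshanskii and Sapir \cite{OlSa02}, are not residually finite. Whether a residually finite one exists is a question attributed to Wilson in the problem list of \cite{Bu08}. The infinite finitely presented residually finite $2$-group of the recent preprint \cite{Op26} is such a group, but we do not know whether it is a group of cellular automata. Our groups are closer to those of \cite{Sa19}, and to the finitely generated residually finite groups with a law constructed by de Cornulier and Mann \cite{CoMa07}.

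As in \cite{Sa19}, the automata apply elements of a finite perfect group $A$ under the control of a second track. To get a finite presentation we let linear cellular automata act on the control track. This is the device by which Baumslag \cite{Ba72} embedded $\Z \wr \Z$ in a finitely presented metabelian group, and we use its higher rank form \cite{Bu04,BaNeWo08}. It has to be combined with a way of handling the nonabelian group $A$. The commutator trick \cite{Ba89}, also used in \cite{Sa19}, says that the $A$-valued functions of many Boolean variables are generated by functions of one variable. Our main lemma extends this to relations and to higher syzygies: if $A$ has no homology in degrees $1, \ldots, n$, then up to dimension $n$ they all involve boundedly many variables. This is a statement about higher generation in the sense of Abels and Holz \cite{AbHo93}. Its proof resembles the classical proof that $K_2$ is central in the Steinberg group \cite{Mi71}.

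\section{Results and corollaries}

\begin{theorem}
\label{thm:Main}
For every $n \geq 1$ there is a group $G_n$ which embeds in $\Aut(\Sigma^\Z)$ whenever $|\Sigma| \geq 2$, and has the following properties.
\begin{itemize}
\item $G_n$ is of type $F_n$.
\item $G_n$ is not virtually solvable.
\item $G_n$ has a locally finite normal subgroup of finite exponent $e$ with quotient $\Z^n$. In particular, it satisfies the law $[g,h]^e = 1$ and has no nonabelian free subgroup.
\end{itemize}
\end{theorem}

The case $n = 1$ is the main result of \cite{Sa19}, where the law is $[g,h]^{30} = 1$. The finitely presented group $G_2$ satisfies $[g,h]^{120} = 1$. The relation between the finiteness type and the rank of the quotient is exact.

\begin{theorem}
\label{thm:Sharp}
Let $n, k \geq 1$ and $|\Sigma| \geq 2$. The group $\Aut(\Sigma^\Z)$ has a (locally finite)-by-$\Z^k$ subgroup of type $F_n$ which is not virtually solvable if and only if $n \leq k$.
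\end{theorem}

Elementary amenable groups of type $F_\infty$ are virtually solvable \cite{Kr93,KrMaNu09}. So among elementary amenable groups, Theorem~\ref{thm:Main} covers every finiteness type for which a counterexample can exist.

The automata we construct are one-sided. For comparison, \cite{Sa19} gives finitely generated one-sided counterexamples on at least eight letters.

\begin{theorem}
\label{thm:OneSided}
The finitely presented group $G_2$ embeds in $\Aut(\Sigma^\N)$ whenever $|\Sigma| \geq 6$. For every $n$, the group $G_n$ embeds in $\Aut(\Sigma^\N)$ for all sufficiently large $\Sigma$.
\end{theorem}

Known embedding theorems carry the examples to the other groups considered in \cite{Sa19}.

\begin{theorem}
\label{thm:Embeddings}
Each of the following groups contains $G_n$ for every $n$:
\begin{itemize}
\item the automorphism group of an uncountable sofic $\Z$-shift;
\item the automorphism group of a $\Z^d$-SFT with positive entropy and dense minimal points;
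\item the automorphism group of a nontrivial full shift on a finitely generated group with an element of infinite order;
\item the mapping class group of an infinite transitive $\Z$-SFT.
\end{itemize}
\end{theorem}

Homology has integer coefficients unless others are shown. A group $A$ is \emph{$n$-acyclic} if $H_i(A) = 0$ for $1 \leq i \leq n$. Section~\ref{sec:Group} defines a group $G(A,n)$ for each finite group $A$, and Section~\ref{sec:Finiteness} shows that it has type $F_n$ exactly when $A$ is $n$-acyclic. Section~\ref{sec:Acyclic} supplies the finite groups, and is needed only for $n \geq 5$. Section~\ref{sec:CA} constructs the automata. The theorems are deduced in the last two sections.

\section{A wreath-like product over a vector space}
\label{sec:Group}

Fix a finite group $A$. For a countable $\F_2$-vector space $U$, give $U^* = \Hom(U,\F_2)$ the product topology, and let $P(U)$ be the group of continuous functions $U^* \to A$ under pointwise multiplication. For a subspace $W \leq U$, we identify $P(W)$ with the subgroup of functions $f$ for which $f(\xi)$ depends only on $\xi|_W$. These are the functions invariant under translation by $W^\perp$, so
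\[ P(W) \cap P(W') = P(W \cap W'). \]
If $\dim W = k$ then $P(W) \cong A^{2^k}$, and $P(U)$ is the directed union of these finite groups. A linear automorphism $\lambda$ of $U$ acts on $U^*$ by $\lambda \cdot \xi = \xi \circ \lambda^{-1}$. Hence it acts on $P(U)$, and it maps $P(W)$ onto $P(\lambda W)$.

Now let $n \geq 1$. Choose a finite field $\K$ of characteristic $2$ with distinct elements $a_1, \ldots, a_n$, and put
\[ M = \K[t, (t-a_1)^{-1}, \ldots, (t-a_n)^{-1}], \qquad Q = \langle t-a_1, \ldots, t-a_n \rangle \leq M^\times. \]
Then $Q \cong \Z^n$. Let $R$ be an $\F_2$-vector space of dimension $2^n - 1$. Let $\Lambda \cong \Hom(R,M) \rtimes Q$ be the group of automorphisms
\[ (v, w) \mapsto (gv + \tau(w), w), \qquad g \in Q, \quad \tau \in \Hom(R,M), \]
of the $\F_2$-vector space $M \oplus R$. We define
\[ G(A,n) = P(M \oplus R) \rtimes \Lambda. \]

\begin{lemma}
\label{lem:NoTits}
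The kernel of $G(A,n) \to Q$ is locally finite, and its exponent divides twice that of $A$. If $A$ is not solvable, then $G(A,n)$ is not virtually solvable.
\end{lemma}

\begin{proof}
The kernel is an extension of $P(M \oplus R)$ by an elementary abelian $2$-group, which gives the first claim. For the second we argue as in \cite{Sa19}. A solvable subgroup of $A^k$ projects to a proper subgroup in every coordinate, so its index is at least $2^k$. Since $G(A,n)$ contains $A^k$ for all $k$, no solvable subgroup has finite index.
\end{proof}

\section{Finiteness properties}
\label{sec:Finiteness}

For a nonempty set $S$, let $ES$ be the contractible simplicial set whose $j$-simplices are the $(j+1)$-tuples in $S$. For a group $H$, let $BH = H \backslash EH$. It has one vertex, and its $j$-simplices are the $j$-tuples in $H$. Subgroups give subcomplexes, and $B$ preserves intersections and finite products. We do not distinguish simplicial sets from their realizations.

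A pair $(X,Z)$ of connected complexes is \emph{$n$-connected} if $\pi_i Z \to \pi_i X$ is bijective for $i < n$ and surjective for $i = n$. Nonempty subcomplexes of $BH$ are connected, so for them this is automatic when $n \leq 0$. For $n \geq 1$, the pair $(BH,Z)$ is $n$-connected if and only if the preimage of $Z$ in $EH$ is $(n-1)$-connected. Connectivity of pairs passes to increasing unions, and we use two further standard facts.
\begin{itemize}
\item[(C1)] If $(X, X \cap X')$ is $n$-connected, so is $(X \cup X', X')$.
\item[(C2)] Let $Z \subset X \subset X'$. If $(X,Z)$ and $(X',X)$ are $n$-connected, so is $(X',Z)$. If $(X',Z)$ is $n$-connected and $(X,Z)$ is $(n-1)$-connected, then $(X',X)$ is $n$-connected.
\end{itemize}

The first lemma is a relative form of the nerve lemma.

\begin{lemma}
\label{lem:Gluing}
Let $X_1, \ldots, X_k$ and $Z \subset X = \bigcup_i X_i$ be nonempty subcomplexes of $BH$. Write $X_S = \bigcap_{i \in S} X_i$. If $(X_S, X_S \cap Z)$ is $(n - |S| + 1)$-connected for every nonempty $S$, then $(X,Z)$ is $n$-connected.
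\end{lemma}

\begin{proof}
We use induction on $k$, the case $k = 1$ being trivial. Put $X' = X_1 \cup \cdots \cup X_{k-1}$. By induction and (C1), $(X' \cup Z, Z)$ is $n$-connected. Induction applied to the complexes $X_k \cap X_i$ with $i<k$, followed by (C1), shows that $(X_k \cap (X' \cup Z), X_k \cap Z)$ is $(n-1)$-connected. By (C2), $(X_k, X_k \cap (X' \cup Z))$ is $n$-connected. Hence so is $(X, X' \cup Z)$, and therefore so is $(X,Z)$.
\end{proof}

\begin{lemma}
\label{lem:Criterion}
Let a group $\Gamma$ act on a group $H$ by automorphisms, and let $Z \subset BH$ be an invariant subcomplex such that $(BH,Z)$ is $n$-connected. Suppose that $Z$ has finitely many $\Gamma$-orbits of simplices in each dimension, and that all their stabilizers have type $F_n$. Then $H \rtimes \Gamma$ has type $F_n$.
\end{lemma}

\begin{proof}
The group $H \rtimes \Gamma$ acts on the $(n-1)$-connected preimage of $Z$ in $EH$, with finitely many orbits of simplices in each dimension. The stabilizer of a simplex fixes it pointwise. As $H$ acts freely, this stabilizer is isomorphic to the stabilizer in $\Gamma$ of the image simplex in $Z$. Brown's criterion (\cite{Br87}, \cite[Theorem~7.3.1]{Ge08}) says that a group with such an action has type $F_n$ if the stabilizer of each $j$-cell, $j < n$, has type $F_{n-j}$.
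\end{proof}

For $D = (D_0, \ldots, D_n) \in \Z^{n+1}$, write $|D| = \sum_i D_i$ and
\[ L(D) = \Big\{ h \prod_{i=1}^n (t-a_i)^{-D_i} \;\Big|\; h \in \K[t],\ \deg h \leq |D| \Big\}. \]
These are the elements of $M$ with pole order at most $D_0$ at infinity and at most $D_i$ at $a_i$. We have $\dim_\K L(D) = \max(|D|+1, 0)$ and $L(D) \cap L(D') = L(\min(D,D'))$. Let $e_0, \ldots, e_n$ be the standard basis of $\Z^{n+1}$. The next lemma is known \cite{BaNeWo08}, and we include the short proof.

\begin{lemma}
\label{lem:Metabelian}
For every $j \geq 0$, the group $M^j \rtimes Q$ has type $F_n$.
\end{lemma}

\begin{proof}
The complexes $X_k = \bigcup_{|D| = k} B(L(D)^j)$ increase to $B(M^j)$. We obtain $X_k$ from $X_{k-1}$ by attaching each $B(L(D)^j)$ with $|D| = k$ along
\[ Z_D = \bigcup_{i=0}^n B(L(D-e_i)^j). \]
The hyperplanes $L(D-e_i) \leq L(D)$ are defined by the vanishing of the coefficient of $t^k$ in $h$ and of the values $h(a_1), \ldots, h(a_n)$. For $k \geq n$ these functionals are independent. The preimage of $Z_D$ in $E(L(D)^j)$ is covered by the complexes $ES$, where $S$ runs over the cosets of the subgroups $L(D-e_i)^j$. Nonempty intersections of these are contractible. By independence, the nerve of the cover is a join of $n+1$ nonempty discrete sets, so it is $(n-1)$-connected.

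Thus $(B(L(D)^j), Z_D)$ is $n$-connected for $|D| \geq n$, and so $(B(M^j), X_{n-1})$ is $n$-connected. Since $(t-a_i) L(D) = L(D + e_0 - e_i)$, the group $Q$ permutes the finite groups $L(D)^j$ with $|D| = n-1$ transitively. All subgroups of $Q$ have type $F_\infty$, so Lemma~\ref{lem:Criterion} applies.
\end{proof}

We come to the main lemma. For a finite set $I$, let $H(I)$ be the group of all functions $\{0,1\}^I \to A$. For $J \subset I$, regard $H(J)$ as the subgroup of functions depending only on the coordinates in $J$. Put
\[ B_d(I) = \bigcup_{J \subset I,\ |J| \leq d} BH(J). \]

\begin{lemma}
\label{lem:Cube}
Let $n \geq 1$ and $d \geq 2^n - 1$, and let $A$ be $n$-acyclic. Then $(BH(I), B_d(I))$ is $n$-connected for every finite set $I$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $C \subset \{0,1\}^I$, let $A_C$ be the group of functions which are constant on $C$ and trivial elsewhere. As $A$ is perfect, $[A_C, A_{C'}] = A_{C \cap C'}$. So the functions of at most one coordinate generate $H(I)$, which is the case $n = 1$.

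Let $n \geq 2$ and $c = 2^{n-1} - 1$, so that $2c + 1 \leq d$. We use a second induction on $|I|$, the case $|I| \leq d$ being trivial. The pair $(BH(I), B_d(I))$ is $(n-1)$-connected by the first induction, so we must prove the triviality of
\[ \Pi = \pi_n(BH(I), B_d(I)) = \ker\big(\pi_{n-1} B_d(I) \to \pi_{n-1} BH(I)\big). \]

We first show that $\pi_1 B_d(I)$ acts trivially on $\Pi$. For each $J \subset I$ we have $BH(J) \cap B_c(I) = B_c(J)$, and $(BH(J), B_c(J))$ is $(n-1)$-connected. By Lemma~\ref{lem:Gluing}, $(B_d(I), B_c(I))$ is $(n-1)$-connected.

Fix $u \in I$, and put $I' = I \setminus \{u\}$ and $X = B_c(I')$. Setting the coordinate $u$ to $0$ and to $1$ identifies $H(I)$ with $H(I') \times H(I')$. The subgroup $H(I') \leq H(I)$ becomes the diagonal. Under this identification,
\[ B_c(I) \subset X \times X \subset B_d(I). \]
The first inclusion holds because fixing a coordinate does not increase the number of variables. The second holds because $H(J) \times H(J') \leq H(J \cup J' \cup \{u\})$. It follows that
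\[ \pi_i X \times \pi_i X \to \pi_i B_d(I) \]
is surjective for $i \leq n-1$. Write $\iota_0$ and $\iota_1$ for its restrictions to the two factors, and let $K$ be the kernel of $\pi_{n-1} X \to \pi_{n-1} BH(I')$. Then $\Pi = \iota_0(K) \iota_1(K)$.

The diagonal map $X \to B_d(I)$ factors through $B_d(I')$, where $K$ dies by the induction on $|I|$. Thus $\iota_0(\kappa) \iota_1(\kappa) = 1$ for all $\kappa \in K$, and
\[ \Pi = \iota_0(K) = \iota_1(K). \]
In a product of two spaces, loops in one factor act trivially on the homotopy groups of the other. So $\iota_1(\pi_1 X)$ and $\iota_0(\pi_1 X)$ both act trivially on $\Pi$. They generate $\pi_1 B_d(I)$, which therefore acts trivially.

By the relative Hurewicz theorem \cite[Theorem~4.37]{Ha02}, $H_n(BH(I), B_d(I))$ is the quotient of $\Pi$ by this action, so it is isomorphic to $\Pi$. Every $H(J)$ is $n$-acyclic by the K\"unneth formula. The family of complexes $BH(J)$ is closed under intersection. By the Mayer--Vietoris sequence and induction on the number of terms, any union of them has no reduced homology in degrees at most $n$. The exact sequence
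\[ H_n(BH(I)) \to H_n(BH(I), B_d(I)) \to H_{n-1}(B_d(I)) \]
now shows that $\Pi$ is trivial.
\end{proof}

The next two lemmas remove the choice of coordinates.

\begin{lemma}
\label{lem:Hyperplanes}
Let $A$ be $n$-acyclic, let $U$ be finite-dimensional, and let $T \subset U^*$ span a space of dimension at least $2^n$. Then $(BP(U), \bigcup_{\xi \in T} BP(\ker \xi))$ is $n$-connected.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the trivial case $n = 0$. Let $X$ be the union in the statement. Choose an independent set $I \subset T$ of size $2^n$, and put $Z = \bigcup_{\xi \in I} BP(\ker \xi)$. For $S \subset T$ write $U_S = \bigcap_{\xi \in S} \ker \xi$.

A choice of vectors dual to $I$ identifies $P(U)$ with the group $H(I)$ formed from the $n$-acyclic group $P(U_I)$ in place of $A$. Then $P(\ker \xi)$ becomes $H(I \setminus \{\xi\})$, and $Z$ becomes $B_{2^n-1}(I)$. By Lemma~\ref{lem:Cube}, $(BP(U), Z)$ is $n$-connected.

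Let $S \subset T$ with $1 \leq |S| \leq n$. The restrictions to $U_S$ of the members of $I$ span a space of dimension at least $2^n - |S| \geq 2^{n-|S|}$. By induction, $(BP(U_S), BP(U_S) \cap Z)$ is $(n - |S|)$-connected. This is automatic for larger $S$. So $(X,Z)$ is $(n-1)$-connected by Lemma~\ref{lem:Gluing}, and (C2) finishes the proof.
\end{proof}

For a subspace $V \leq U$, define
\[ Z(U,V) = \bigcup_{W \leq U,\ W \cap V = 0} BP(W). \]

\begin{lemma}
\label{lem:Transversal}
Let $A$ be $n$-acyclic, let $U$ be finite-dimensional, and let $V \leq U$ have codimension at least $2^n - 1$. Then $(BP(U), Z(U,V))$ is $n$-connected.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all $n$ at once. If $V = 0$ the two complexes coincide. Otherwise fix $0 \neq v \in V$ and let $T = \{\xi \in U^* \mid \xi(v) = 1\}$. This set spans $U^*$, and $\dim U \geq 2^n$. Put $X = \bigcup_{\xi \in T} BP(\ker \xi)$. By Lemma~\ref{lem:Hyperplanes}, $(BP(U), X)$ is $n$-connected. A subspace which misses $v$ lies in $\ker \xi$ for some $\xi \in T$, so $Z(U,V) \subset X$.

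For nonempty $S \subset T$, put $U_S = \bigcap_{\xi \in S} \ker \xi$ and $V_S = V \cap U_S$. Then $BP(U_S) \cap Z(U,V) = Z(U_S, V_S)$. Since $v \notin V_S$, we have $\dim V_S < \dim V$. Hence, for $|S| \leq n$,
\[ \dim U_S - \dim V_S \geq (\dim U - |S|) - (\dim V - 1) \geq 2^n - |S| \geq 2^{n-|S|+1} - 1. \]
By induction $(BP(U_S), Z(U_S,V_S))$ is $(n - |S| + 1)$-connected, and this is automatic for larger $S$. Lemma~\ref{lem:Gluing} shows that $(X, Z(U,V))$ is $n$-connected, and we conclude by (C2).
\end{proof}

\begin{proposition}
\label{prop:Fn}
The group $G(A,n)$ has type $F_n$ if and only if $A$ is $n$-acyclic.
\end{proposition}

\begin{proof}
Put $U = M \oplus R$, and suppose that $A$ is $n$-acyclic. Apply Lemma~\ref{lem:Transversal} to $V \leq V \oplus R$, where $V$ runs through an increasing sequence of finite subspaces exhausting $M$. This shows that $(BP(U), Z(U,M))$ is $n$-connected.

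The complex $Z(U,M)$ is $\Lambda$-invariant. A subspace meeting $M$ trivially lies in a complement of $M$, and $\Hom(R,M)$ permutes these complements transitively. So every simplex of $Z(U,M)$ can be moved into $BP(R)$. As $P(R)$ is finite, there are finitely many orbits in each dimension.

Consider a simplex $(f_1, \ldots, f_j)$ of $BP(R)$, and let $W \leq R$ be the smallest subspace such that $P(W)$ contains all the $f_i$. If $\lambda \in \Lambda$ fixes the simplex, then $\lambda W = W$. Since $\lambda$ acts trivially on $U/M$, it fixes $W$ pointwise. Conversely, an element fixing $W$ pointwise fixes the simplex. The stabilizer is therefore $\Hom(R/W, M) \rtimes Q$, which has type $F_n$ by Lemma~\ref{lem:Metabelian}. By Lemma~\ref{lem:Criterion}, $G(A,n)$ has type $F_n$.

For the converse, suppose that the least $j \geq 1$ with $H_j(A) \neq 0$ is at most $n$. By the K\"unneth formula, $P(U)$ is $(j-1)$-acyclic, and $H_j(P(U))$ is the group of continuous functions $U^* \to H_j(A)$. The extension defining $G(A,n)$ splits, so in its Lyndon--Hochschild--Serre spectral sequence no nonzero differential leaves the bottom row. Thus the $\Lambda$-coinvariants of $H_j(P(U))$ embed in $H_j(G(A,n))$.

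The annihilators in $U^*$ of the nonzero ideals of $M$ are finite invariant sets of unbounded size, so $\Lambda$ has infinitely many finite orbits on $U^*$. Summing over $k$ of these orbits maps the coinvariants onto $H_j(A)^k$, for any $k$. So $H_j(G(A,n))$ is not finitely generated, and $G(A,n)$ does not have type $F_n$.
\end{proof}

\section{Finite groups without homology in low degrees}
\label{sec:Acyclic}

The group $\SL(2,5)$ is $2$-acyclic, and Milgram \cite{Mi00} showed that the Mathieu group $M_{23}$ is $4$-acyclic (see also \cite{DuEl08}). For larger $n$ we need the following auxiliary fact. We have no published reference for it, so we give a proof.

\begin{proposition}
\label{prop:Acyclic}
For every $n$ there is a nontrivial finite $n$-acyclic group.
\end{proposition}

We kill homology classes one at a time, as in Dror's acyclic tower \cite{Dr72}. The substitute for a cone is in the spirit of \cite{KaTh76,BaDyHe80}, and the argument with weights goes back to Quillen \cite{Qu72}. The notation of this section is independent of the others.

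Fix a prime $m > \max(n,4)$, and put
\[ \Delta = \Big\{ v \in \F_m^m \;\Big|\; \sum_i v_i = 0 \Big\} \rtimes \Alt(m). \]
This group is perfect, the primes dividing its order are at most $m$, and $z = (1, \ldots, 1)$ is a central element of order $m$.

\begin{lemma}
\label{lem:Cone}
Let $p \leq m$ be a prime and let $A$ be a finite group mapping onto $\Delta$. There are a finite group $\widetilde A$ mapping onto $A$ and a finite $\F_p \widetilde A$-module $I$ with a nonzero fixed vector, such that the following hold for all $s < m$.
\begin{itemize}
\item[(a)] $H_s(\widetilde A; W) \to H_s(A; W)$ is an isomorphism for $W = \Z$ and for every $\F_p A$-module $W$.
\item[(b)] $H_s(\widetilde A; W \otimes I^{\otimes k}) = 0$ for every $\F_p A$-module $W$ and $1 \leq k < m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $a$ with $m^a > |A|$, and put $q = p^{m^{a-1}}$ and $\ell = 1 + q + \cdots + q^{m-1}$. We need two properties of $\ell$.

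First, $q \equiv p \not\equiv 1 \pmod m$, so $\gcd(\ell, q-1) = \gcd(m, q-1) = 1$. Modulo any prime $\rho$ dividing $\ell$, the number $q$ therefore has order $m$, and $p$ has order $m^a$. In particular $\rho > |A|$.

Second, a sum of $k$ powers of $p$ with $1 \leq k < m$ is not divisible by $\ell$. To see this, repeatedly reduce the exponents modulo $m^a$ and merge $p$ equal terms into one. This preserves the sum modulo $q^m - 1$. It ends with a number between $1$ and $q^m - 1$ having at most $k$ nonzero digits in base $p$, and hence at most $k$ in base $q$. But the multiples of $\ell$ in this range have $m$ nonzero digits in base $q$.

Let $F$ be the field with $q^m$ elements, and let $T \leq F^\times$ have order $\ell$. The group $D = F \rtimes T$ acts on $F$ by affine maps. Letting $z$ act by $x \mapsto x^q$ extends this to an action of $D \rtimes \langle z \rangle$. Put $F^\vee = \Hom(F, \F_p)$. Over an algebraic closure, the characters of $T$ on $F^\vee$ are $x \mapsto x^{-p^i}$. By the second property, the semisimple $T$-module $(F^\vee)^{\otimes k}$ has no trivial constituent for $1 \leq k < m$. The ring $H^*(F; \F_p)$ is generated by $H^1 = F^\vee$ and its image under the Bockstein map. Taking $T$-invariants and dualizing gives
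\begin{equation}
\label{eq:D}
H_s(D; \F_p) = 0 \quad \text{for } 0 < s < m.
\end{equation}

Let $I_0$ be the $(D \rtimes \langle z \rangle)$-module of $\F_p$-affine functions $F \to \F_p$. As a $T$-module it is $\F_p 1 \oplus F^\vee$. For $1 \leq k < m$, the $T$-coinvariants of $I_0^{\otimes k}$ are thus spanned by $1^{\otimes k}$. If $0 \neq f \in F^\vee$, a suitable translation adds $1^{\otimes k}$ to $f \otimes 1^{\otimes (k-1)}$. Hence $H_0(D; I_0^{\otimes k}) = 0$. Let $I_1$ be the external tensor product of $m$ copies of $I_0$. It is a module for $D^m \rtimes \langle z \rangle$, with $z$ acting diagonally. The K\"unneth formula gives
\begin{equation}
\label{eq:I}
H_s(D^m; I_1^{\otimes k}) = 0 \quad \text{for } s < m \text{ and } 1 \leq k < m.
\end{equation}

Put $\Omega = \Delta / \langle z \rangle$. A choice of coset representatives embeds $\Delta$ in the permutational wreath product $\langle z \rangle \wr \Sym(\Omega)$. As $z$ is central, it is sent to $(z, \ldots, z)$. In this way $A$ acts on $K = (D^m)^\Omega$, and we define $\widetilde A = K \rtimes A$. This group maps to $(D^m \rtimes \langle z \rangle) \wr \Sym(\Omega)$, so it acts on $I = \bigoplus_{\Omega} I_1$. The vector with all components equal to $1 \otimes \cdots \otimes 1$ is fixed.

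As a $K$-module, $I^{\otimes k}$ is a direct sum of external tensor products of modules $I_1^{\otimes k_\omega}$ with $\sum_\omega k_\omega = k$. By \eqref{eq:I}, $H_s(K; I^{\otimes k}) = 0$ for $s < m$ and $1 \leq k < m$. By \eqref{eq:D}, $H_s(K; \F_p) = 0$ for $0 < s < m$. Since $K$ acts trivially on $W$, the spectral sequence of $K \rtimes A$ gives (b), and also (a) for $\F_p A$-modules.

It remains to treat $W = \Z$. Let $0 < s < m$. The finite group $H_s(K)$ has no $p$-torsion, and the projection of $K$ to $L = (T^m)^\Omega$ has a $p$-group as kernel. So $H_s(K) \cong H_s(L)$ as $A$-modules. The order of this module is coprime to $|A|$, so its $A$-homology vanishes in positive degrees.

An element of $A$ above $z$ acts on $L$ by the $q$th power map. For a prime $\rho \mid \ell$, the ring $H^*(L; \F_\rho)$ is generated by classes of degrees $1$ and $2$ which this map multiplies by $q$. Its eigenvalues on $H_s(L; \F_\rho)$ are therefore among $q, \ldots, q^s$, and none of these is $1$ modulo $\rho$. So $z - 1$ is bijective on the subspace $H_s(L) \otimes \F_\rho$ for each such $\rho$, and hence surjective on $H_s(L)$. Thus $H_0(A; H_s(K)) = 0$ too, and the spectral sequence gives (a).
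\end{proof}

Consider a functor $\Phi$ from finite $\F_p$-vector spaces to $\F_p$-vector spaces with $\Phi(0) = 0$. Its \emph{cross effect} $\mathrm{cr}_d \Phi(V_1, \ldots, V_d)$ is the natural direct summand of $\Phi(V_1 \oplus \cdots \oplus V_d)$ consisting of the elements killed by each projection that omits one $V_i$. The operation $\mathrm{cr}_d$ is exact in $\Phi$, and $\Phi$ has \emph{degree at most $d$} if $\mathrm{cr}_{d+1} \Phi = 0$ \cite{EiMa54}. By the K\"unneth formula, $V \mapsto H_d(V)$ is such a functor of degree at most $d$, for $d \geq 1$. The following reduction to tensor powers is of a standard kind.

\begin{lemma}
\label{lem:Functors}
Let $W$ be a finite $\F_p \Gamma$-module with $H_s(\Gamma; W^{\otimes k}) = 0$ for $s < i$ and $1 \leq k \leq d$. Then $H_s(\Gamma; \Phi(W)) = 0$ for $s < i$ and every functor $\Phi$ as above of degree at most $d$.
\end{lemma}

\begin{proof}
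We use induction on $d$. If $d = 0$ then $\Phi = 0$. Otherwise $\mathrm{cr}_d \Phi$ is additive in each variable, so it has the form $E \otimes V_1 \otimes \cdots \otimes V_d$ for an $\F_p \Sym(d)$-module $E$. The sum map $V^d \to V$ induces a natural map
\[ \mu : (E \otimes V^{\otimes d})_{\Sym(d)} \to \Phi(V), \]
which is an isomorphism on $\mathrm{cr}_d$. Its kernel and cokernel thus have degree less than $d$.

Take a free resolution $E_\bullet$ of $E$ and put $C_\bullet(V) = (E_\bullet \otimes V^{\otimes d})_{\Sym(d)}$. The terms of this complex are direct sums of copies of $V^{\otimes d}$, and $H_0 C_\bullet$ is the source of $\mu$. The $d$th cross effect of $V \mapsto V^{\otimes d}$ is free over $\F_p \Sym(d)$, so $H_u C_\bullet$ has degree less than $d$ for $u > 0$.

By hypothesis, the hyperhomology of $\Gamma$ with coefficients in $C_\bullet(W)$ vanishes below degree $i$. By induction, $H_s(\Gamma; H_u C_\bullet(W)) = 0$ for $s < i$ and $u > 0$. The hyperhomology spectral sequence then gives the same for $u = 0$. The induction hypothesis also applies to $\ker \mu$ and $\operatorname{coker} \mu$. Long exact sequences now give the claim for the image of $\mu$, and then for $\Phi$.
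\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Acyclic}]
Call a finite group $A$ \emph{admissible} if it maps onto $\Delta$ and, for $0 < s < m$, no prime larger than $m$ divides $|H_s(A)|$. The group $\Delta$ is admissible and $1$-acyclic. Suppose that $2 \leq j \leq n$, and that $A$ is admissible and $(j-1)$-acyclic with $H_j(A) \neq 0$. It suffices to find an admissible $(j-1)$-acyclic group $A'$ with $|H_j(A')| < |H_j(A)|$.

Choose a prime $p \leq m$ and a class $\alpha \in H^j(A; \F_p)$ which is nonzero on $H_j(A)$. For $0 \leq i \leq j-2$ we construct finite groups $\Gamma_i$, finite $\F_p \Gamma_i$-modules $W_i$ and classes $\alpha_i \in H^{j-i}(\Gamma_i; W_i)$. We start with $\Gamma_0 = A$, $W_0 = \F_p$ and $\alpha_0 = \alpha$.

Given the data at step $i < j-2$, apply Lemma~\ref{lem:Cone} to $\Gamma_i$ to obtain $\Gamma_{i+1} = \widetilde{\Gamma}_i$ and a module $I$. Embed $W_i$ in the coinduced $\Gamma_i$-module $C$ of all functions $\Gamma_i \to W_i$. The fixed vector of $I$ embeds $C$ in $J = C \otimes I$. Put $W_{i+1} = J / W_i$. Since $H^{j-i}(\Gamma_i; C) = 0$, the inflation of $\alpha_i$ dies in $H^{j-i}(\Gamma_{i+1}; J)$. It is therefore the image of a class $\alpha_{i+1}$ under the connecting map.

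The $k$th tensor power of the two-term complex $W_i \to J$ gives an exact sequence
\[ 0 \to W_i^{\otimes k} \to C_{k-1} \to \cdots \to C_0 \to W_{i+1}^{\otimes k} \to 0, \]
where $C_u$ is a direct sum of copies of $W_i^{\otimes u} \otimes J^{\otimes (k-u)}$. For $k < m$, these middle terms have no homology below degree $m$, by Lemma~\ref{lem:Cone}(b). Dimension shifting and Lemma~\ref{lem:Cone}(a) now show by induction that
\begin{equation}
\label{eq:Shift}
H_s(\Gamma_i) \cong H_s(A), \qquad H_s(\Gamma_i; W_i^{\otimes k}) \cong H_{s-ik}(A; \F_p)
\end{equation}
for $s < m$ and $1 \leq k < m$.

Now take $i = j-2$, and write $\Gamma = \Gamma_i$ and $W = W_i$. Let $A'$ be the extension of $\Gamma$ with kernel $W$ and class $\alpha_i \in H^2(\Gamma; W)$. It is admissible, since $W$ is a $p$-group. We examine its spectral sequence $E^2_{s,u} = H_s(\Gamma; H_u(W))$ in the range $0 < s+u \leq j$.
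\begin{itemize}
\item For $u = 0$, the only nonzero term is $E^2_{j,0} = H_j(A)$.
\item For $u = 1$, the only nonzero term is $E^2_{j-2,1} = \F_p$. This follows from \eqref{eq:Shift}, as $A$ is perfect.
\item For $u \geq 2$ and $s < i$, the terms vanish by \eqref{eq:Shift} and Lemma~\ref{lem:Functors}.
\item The remaining term is $H_i(\Gamma; \bigwedge^2 W)$. If $i = 0$ then $\bigwedge^2 W = 0$. If $i > 0$, let $\Phi(W)$ be the kernel of $W \otimes W \to \bigwedge^2 W$. Then $H_i(\Gamma; W \otimes W) = 0$ by \eqref{eq:Shift}, and $H_{i-1}(\Gamma; \Phi(W)) = 0$ by Lemma~\ref{lem:Functors}. So this term vanishes as well.
\end{itemize}
Thus $A'$ is $(j-2)$-acyclic, and there is an exact sequence
\[ 0 \to H_j(A') \to H_j(A) \to \F_p \to H_{j-1}(A') \to 0. \]
The class of an extension inflates to zero in the extension itself. By naturality of the connecting maps, $\alpha$ therefore inflates to zero in $A'$. Since $\alpha$ is nonzero on $H_j(A)$, the map $H_j(A') \to H_j(A)$ is not surjective. Hence $H_{j-1}(A') = 0$ and $|H_j(A')| = |H_j(A)|/p$.
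\end{proof}

\section{The construction as one-sided cellular automata}
\label{sec:CA}

We return to the notation of Sections~\ref{sec:Group} and~\ref{sec:Finiteness}. The control track is $Y = M^* = \Hom(M, \F_2)$, on which $Q$ acts by $(g \cdot y)(v) = y(g^{-1} v)$. For $n = 2$ and $\K = \F_2$, this is Ledrappier's three-dot system. To view $Y$ as a one-sided full shift, put
\[ \theta = t + \sum_{i=1}^n \frac{1}{t-a_i}, \qquad L_j = L(j-1, j, \ldots, j) \quad (j \geq 0). \]

\begin{lemma}
\label{lem:Free}
We have $M = \bigoplus_{j \geq 0} \theta^j L_1$.
\end{lemma}

\begin{proof}
The spaces $L_j$ increase to $M$, and $\dim_\K L_j = j(n+1)$. Multiplication by $\theta$ raises the pole order by exactly one at each of $\infty, a_1, \ldots, a_n$. So for $v \in M$ we have $v \in L_j$ if and only if $\theta v \in L_{j+1}$. Hence $\theta$ induces injections $L_j / L_{j-1} \to L_{j+1} / L_j$, and these are bijections by dimension.
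\end{proof}

Identify $\Hom(L_1, \F_2)$ with $\F_2^b$. By the lemma, the coordinates $y_j = (v \mapsto y(\theta^j v))$ identify $Y$ with $(\F_2^b)^\N$. The shift $\sigma$ is dual to multiplication by $\theta$, so it commutes with $Q$.

The ring $M / \theta M$ is finite, so $Q^0 = Q \cap (1 + \theta M)$ is a subgroup of finite index in $Q$. Let $G^0(A,n)$ be its preimage in $G(A,n)$.

\begin{lemma}
\label{lem:Construction}
Suppose that $|\Sigma| \geq 3$ and that every composition factor of $A$ embeds in $\Sym(|\Sigma| - 1)$. Then $G^0(A,n)$ embeds in $\Aut(\Sigma^\N)$.
\end{lemma}

\begin{proof}
We first describe the group by a cocycle with values in a finite group. Below, $g$ and $g'$ denote the images in $Q^0$ of $\gamma, \gamma' \in G^0(A,n)$.

The group $G(A,n)$ acts faithfully on $(M \oplus R)^* \times A = Y \times R^* \times A$ by
\[ (f, \lambda) \cdot (\xi, a) = (\lambda \cdot \xi, f(\lambda \cdot \xi) a). \]
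An element of $\Lambda$ changes the $R^*$-coordinate by adding a continuous function of $y$. So $\gamma$ acts by
\[ (y, \omega) \mapsto (g \cdot y, \varphi_\gamma(y) \omega), \qquad \omega \in R^* \times A, \]
where $\varphi_\gamma$ is a continuous map from $Y$ to the finite permutation group $A \wr R^*$. Next, write $g^{-1} = 1 + \theta h$, and let $\delta_g(y) \in \F_2^b$ be the functional $v \mapsto y(hv)$ on $L_1$. Then
\begin{equation}
\label{eq:Delta}
(g \cdot y)_i = y_i + \delta_g(\sigma^{i+1} y).
\end{equation}
Put $\Psi = \F_2^b \times (A \wr R^*)$ and $\kappa(\gamma, y) = (\delta_g(y), \varphi_\gamma(y)) \in \Psi$. This is continuous in $y$, and
\begin{equation}
\label{eq:Cocycle}
\kappa(\gamma \gamma', y) = \kappa(\gamma, g' \cdot y)\, \kappa(\gamma', y).
\end{equation}

Write $\Sigma = C \sqcup \{\#\}$, where $C = \{0, \ldots, c-1\}$ is the set of \emph{digits}. Call an action on words of a fixed length \emph{triangular} if each suffix of the image depends only on the suffix of the same length of the argument. Such an action induces actions on suffixes.

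The composition factors of $A \wr R^*$ embed in $\Sym(c)$. Refining a composition series by point stabilizers, we get a chain of subgroups from $A \wr R^*$ down to $1$ with all indices at most $c$. The action on the coset tree of this chain embeds $A \wr R^*$ in an iterated permutational wreath product of symmetric groups of degree at most $c$, and hence in one of copies of $\Sym(c)$. This is a faithful triangular action on words of some length over $C$. Prepend $b$ further digits, on which $\F_2^b$ acts coordinatewise by exchanging $0$ and $1$. We obtain a faithful triangular action of $\Psi$ on some $C^s$.

A \emph{partial block} in a point of $\Sigma^\N$ is an occurrence of a word
\[ d_j \#^j\, d_{j+1} \#^{j+1} \cdots d_s \#^s, \qquad 1 \leq j \leq s, \quad d_i \in C, \]
which is followed by a digit. It is a \emph{block} if $j = 1$. A block is \emph{good} if $d_1, \ldots, d_b \in \{0,1\}$, and then its \emph{value} is $(d_1, \ldots, d_b) \in \F_2^b$. For $x \in \Sigma^\N$, define $y(x) \in Y$ by listing the values of the longest run of consecutive good blocks at the start of $x$, and padding with zeros if the run is finite. The map $x \mapsto y(x)$ is continuous.

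We now define a cellular automaton $\widehat\gamma$. Suppose that a partial block with digits $d_j \cdots d_s$ starts at position $i$ of $x$, and let $x'$ be the tail of $x$ after it. Then $\widehat\gamma(x)_i$ is the first digit of $\kappa(\gamma, y(x')) \cdot (d_j \cdots d_s)$. At all other positions $\widehat\gamma(x)_i = x_i$. This map is continuous, commutes with $\sigma$, and preserves the positions of the symbols $\#$. Every later digit of a partial block starts a partial block with the same tail $x'$. So by triangularity, the entire word $d_j \cdots d_s$ is replaced by its image under $\kappa(\gamma, y(x'))$.

We claim that $y(\widehat\gamma(x)) = g \cdot y(x)$. The action of $\Psi$ preserves whether a block is good, so $x$ and $\widehat\gamma(x)$ start with the same number $k \leq \infty$ of good blocks. The two sides agree in the coordinates $i < k$ by \eqref{eq:Delta}. If $k$ is finite, both vanish in the remaining coordinates, since $\sigma^k (g \cdot y(x)) = g \cdot 0 = 0$.

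The claim and \eqref{eq:Cocycle} give $\widehat{\gamma \gamma'} = \widehat\gamma \circ \widehat{\gamma'}$. As $\widehat 1$ is the identity, we have a homomorphism to $\Aut(\Sigma^\N)$. Suppose that $\widehat\gamma$ is the identity. Every $y \in Y$ equals $y(x')$ for an infinite sequence $x'$ of good blocks, so $g = 1$ by the claim. Placing an arbitrary block in front of $x'$ shows that $\kappa(\gamma, y) = 1$. Hence $\varphi_\gamma$ is trivial and $\gamma = 1$.
\end{proof}

\section{Embedding results}

\begin{proof}[Proof of Theorems~\ref{thm:Main} and~\ref{thm:OneSided}]
Let $A$ be a nontrivial finite $n$-acyclic group. We take $\SL(2,5)$ for $n \leq 2$ and $M_{23}$ for $n = 3, 4$, and use Proposition~\ref{prop:Acyclic} otherwise. Put $G_n = G^0(A,n)$. This group has finite index in $G(A,n)$, and $Q^0 \cong \Z^n$. Since $A$ is perfect and nontrivial, it is not solvable. The three properties in Theorem~\ref{thm:Main} now follow from Lemma~\ref{lem:NoTits} and Proposition~\ref{prop:Fn}. The exponent of $\SL(2,5)$ is $60$, which gives the law stated for $G_2$.

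Lemma~\ref{lem:Construction} embeds $G_n$ in $\Aut(\Sigma^\N)$ for all large $\Sigma$. The composition factors of $\SL(2,5)$ embed in $\Sym(5)$, so six letters suffice for $G_2$. Applying local rules to two-sided sequences embeds $\Aut(\Sigma^\N)$ in $\Aut(\Sigma^\Z)$. Finally, by Kim and Roush \cite{KiRo90}, the groups $\Aut(\Sigma^\Z)$ with $|\Sigma| \geq 2$ all embed in each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Embeddings}]
Each listed group contains a copy of $\Aut(\{0,1\}^\Z)$. For the first item this is \cite[Lemma~7]{Sa18}, and for the second it is \cite[Theorem~3]{Ho10}. The other two cases are proved in \cite{Sa19}, the last one using \cite{BoCh18}. Now apply Theorem~\ref{thm:Main}.
\end{proof}

\section{Tits alternative under stronger finiteness conditions}

The obstruction in Theorem~\ref{thm:Sharp} holds for abstract groups. It is a direct consequence of the following result of Leary and Nucinkis \cite{LeNu01}, which refines \cite{Kr93}. If a group has rational cohomological dimension $d < \infty$ and is of type $FP_d$ over $\Z$ (for instance, of type $F_d$), then its finite subgroups have bounded order.

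\begin{proposition}
\label{prop:Bound}
A (locally finite)-by-$\Z^k$ group of type $F_{k+1}$ is virtually $\Z^k$.
\end{proposition}

\begin{proof}
Let $N$ be the locally finite kernel. It is countable, so it acts on a tree with finite stabilizers, and its rational cohomological dimension is at most $1$. That of the whole group is then at most $k+1$. By \cite{LeNu01}, the finite subgroups of $N$ have bounded order, so $N$ is finite. A finite-by-$\Z^k$ group is virtually $\Z^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
If $n \leq k$, take $G_k$. If $n > k$, apply Proposition~\ref{prop:Bound}.
\end{proof}

We have not settled the following two questions. In both, a counterexample could not be elementary amenable, so it would have to differ substantially from the groups above.

\begin{question}
Is every subgroup of $\Aut(\Sigma^\Z)$ of type $F_\infty$ without nonabelian free subgroups virtually solvable?
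\end{question}

\begin{question}
Is every finitely presented subgroup of $\Aut(\Sigma^\Z)$ without nonabelian free subgroups amenable?
\end{question}

The one-sided case also remains open for small alphabets. The restrictions on finite subgroups in \cite{BoFrKi90} exclude large powers of a non-solvable group when $|\Sigma| \leq 5$, so six letters is the least possible for our groups.

\begin{question}
Does the Tits alternative hold for finitely presented subgroups of $\Aut(\Sigma^\N)$ when $3 \leq |\Sigma| \leq 5$?
\end{question}

\end{document}
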